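\documentclass[12pt]{amsart}

\usepackage[matrix,arrow]{xy}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{Const}[subsection]{Construction}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{Obs}{Obstacle}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\mathcal G}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\title{Spaces of finite type with countably infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

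\begin{document}

\begin{abstract}
The genus of a simply connected finite complex is finite, while the genus of $BS^3$ is uncountable. In this article we show that the intermediate case occurs: there is a simply connected space of finite type whose Mislin genus and completion genus are both countably infinite. More generally, every nonempty compact, metrizable, totally disconnected space is the genus of such a space. We also construct a space with a countably infinite set of clones.
\end{abstract}

\maketitle
\tableofcontents

\section{Discussion of the problem and Introduction.}

\medskip
\noindent
We begin with the two classical notions of genus. Let $X$ be a simply connected space of finite type. Its {\em Mislin genus} $\G(X)$ is the set of homotopy types of simply connected spaces $Y$ of finite type such that the localizations $Y_{(p)}$ and $X_{(p)}$ are equivalent for every prime $p$ \cite{Mi}. Its {\em completion genus} $\hG(X)$ is defined in the same way using $p$-completions, so that
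\[ \G(X) \subseteq \hG(X). \]
Both sets carry the {\em Postnikov topology}, in which two spaces are close if their Postnikov sections are equivalent through a high degree. The problem we address is whether an infinite genus must be uncountable. We answer it in the following form:

\bigskip
\begin{thm*} (see Theorem \ref{main})

\noindent
Let $C$ be any nonempty compact, metrizable, totally disconnected space. Then there is a simply connected space $X$ of finite type such that $\G(X) = \hG(X)$, and this set is homeomorphic to $C$ in the Postnikov topology. In particular, there is an $X$ for which $\G(X)$ and $\hG(X)$ are countably infinite.
\end{thm*}

\medskip
\noindent
No other compact Hausdorff space can occur as a genus (remark \ref{sharp}).

\medskip
\noindent
The size of the genus has been studied since the notion was introduced. Zabrodsky described the genus of a finite $H$-space as a finite abelian group \cite{Z}, and Wilkerson proved that every simply connected finite complex has finite genus \cite{W}. Infinite complexes behave differently. Rector found uncountably many spaces in the genus of $BS^3$ \cite{R}, and M\o ller extended this to the classifying spaces of all non-abelian compact connected Lie groups \cite{Mo}. Further computations for infinite complexes are in \cite{MM2} and \cite{MR}. We refer to McGibbon's survey \cite{McG2} for this circle of problems, and to \cite{MS} for other notions of genus. We know of no earlier example in which $\G(X)$ or $\hG(X)$ is countably infinite. For a closely related invariant this is impossible: McGibbon and M\o ller showed that the set of homotopy types with the same Postnikov sections as $X$ is either a single point or uncountable \cite{MM1}.

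\medskip
\noindent
There are two obstacles to making the completion genus countably infinite. We describe them along with the way around each.

\begin{Obs}
An infinite genus is most easily produced by making independent choices at infinitely many primes, as in Rector's example, or by forming an inverse limit of finite class groups. Both procedures give uncountable sets. In particular, a countably infinite compact Hausdorff space has both isolated and non-isolated points, so it cannot be a group or a homogeneous space.
\end{Obs}

\noindent
{\bf Resolution of Obstacle 1}: We make choices at only two primes. We arrange that the rational self-equivalences of $X$ form, up to scalars, the profinite group $\Gamma$ of symmetries of the binary tree. The genus is then a space of double cosets of $\Gamma$. In the simplest example, each of the two primes selects an end of the tree, and the genus records the level $0, 1, 2, \ldots, \infty$ at which the two ends separate.

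\begin{Obs}
Having built a countable family of spaces, one must show that the genus contains nothing else. It could contain spaces of a different rational homotopy type. It could also contain spaces that no Postnikov section distinguishes from a member of the family.
\end{Obs}

\noindent
{\bf Resolution of Obstacle 2}: The first possibility is excluded by Galois theory (lemma \ref{Hasse}). For the second, we define $X$ as the fiber of a map between products of even Eilenberg--MacLane spaces, in such a way that its rational cohomology is even. Maps from a member of the genus into the adelic corner of the fracture square of $X$ are then detected by cohomology. This lets us glue equivalences on the whole space at once (lemma \ref{glue}).

\bigskip
\noindent
{\bf Outline of the argument:}

\noindent
We start with a graded ring $R$ obtained from $\Z[t]$ by adjoining one square root for each vertex of the binary tree (definition \ref{ring}). Over a field $k$ of characteristic zero its automorphism group is $k^\times \times \Gamma$ (lemma \ref{aut}). Given two sets $S_3$ and $S_5$ of marked vertices, we build a space $X(S)$ with rational cohomology $R \otimes \Q$, in which a class attached to each vertex of $S_p$ is divisible by $p$ (construction \ref{space}).

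\smallskip
\noindent
Next we determine which automorphisms of $R \otimes \Q_p$ are induced by equivalences between the $p$-completions of these spaces (theorem \ref{local}). All $p$-adic units are realized, by self-maps that act on cohomology like unstable Adams operations, so the scalars contribute nothing to the genus. A symmetry of the tree is realized exactly when it respects the marking at $p$. The arithmetic fracture square then identifies the genus with a double coset space (theorem \ref{cosets}). A suitable choice of markings makes this space equal to $C$ (lemma \ref{fold}).

\bigskip
\noindent
{\bf Organization and sources:}

\noindent
Section \ref{review} fixes notation and states the standard results we use. Section \ref{algebra} is purely algebraic. The spaces are constructed in Section \ref{spaces}, and their genus is computed in Section \ref{fracture}. The appendix gives a second and simpler example of a countably infinite Mislin genus, in which all members have the same Postnikov sections.

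\smallskip
\noindent
Several ideas below are borrowed. The description of a genus by double cosets is due to Sullivan \cite{S} and Wilkerson \cite{W}, although we prove directly the case that we need. Assembling a space from different data at different primes is Zabrodsky's method of mixing homotopy types. Costoya and Viruel \cite{CV} encode the symmetries of a finite graph in a rational homotopy type, and our ring does the same for an infinite tree. The appearance of tree automorphisms as symmetries of iterated roots is familiar from the work of Odoni \cite{O}.

\section{Review of the arithmetic square after Sullivan, Bousfield and Kan.} \label{review}

\medskip
\noindent
All spaces are pointed, and are replaced by CW complexes when necessary. A simply connected space has {\em finite type} if each of its homotopy groups is finitely generated. We write $P_nY$ for the $n$-th Postnikov section of $Y$. The symbols $\Z_{(p)}$, $\Z_p$ and $\A = (\prod_p \Z_p) \otimes \Q$ denote the $p$-local integers, the $p$-adic integers and the finite adeles.

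\begin{defn} \label{top} (The Postnikov topology)

\noindent
The Postnikov topology on a set of homotopy types has as a basis the subsets $\{ Y \mid P_nY \simeq P_nZ \}$, where $Z$ is a member of the set and $n \geq 0$.
\end{defn}

\begin{remark} \label{sharp}
The basic open sets are also closed. There are only countably many simply connected homotopy types of finite type with finitely many nonzero homotopy groups, so a genus has a countable basis. Hence a genus that is compact and Hausdorff is metrizable and totally disconnected.
\end{remark}

\begin{defn} (The spaces $Y_\Lambda$)

\noindent
Let $Y$ be simply connected of finite type. For $\Lambda = \Z, \Z_{(p)}, \Q, \Z_p$, let $Y_\Lambda$ denote respectively $Y$, its $p$-localization, its rationalization and its $p$-completion. Let $Y_\A$ denote the rationalization of $\prod_p Y_{\Z_p}$.
\end{defn}

\begin{thm} \label{square} (\cite{S}; \cite{BK}, Chapters V and VI)

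\noindent
On simply connected spaces of finite type, each functor $Y \mapsto Y_\Lambda$ preserves fiber sequences, and $\pi_* Y_\Lambda = \pi_* Y \otimes \Lambda$. For $\Lambda \neq \A$, the map $Y \rightarrow Y_\Lambda$ induces an isomorphism on $H^*(-;\Lambda)$. Moreover, the following square is a homotopy pullback:
\[
\xymatrix{
Y \ar[r] \ar[d] & \prod_p Y_{\Z_p} \ar[d] \\
Y_\Q \ar[r] & Y_\A .}
\]
\end{thm}

\noindent
For $Y$ of finite type we have $H^*(Y;\Z_p)[1/p] = H^*(Y;\Q) \otimes \Q_p = H^*(Y;\Q_p)$. A map $f : Y_{\Z_p} \rightarrow X_{\Z_p}$ therefore induces a map of $\Q_p$-algebras $f^* : H^*(X;\Q_p) \rightarrow H^*(Y;\Q_p)$.

\section{The binary tree and its ring of square roots.} \label{algebra}

\begin{defn} \label{tree} (The tree $V$ and the group $\Gamma$)

\noindent
Let $V$ be the set of finite words in the two letters $\pm 1$, and let $|v|$ be the length of $v$. We regard $V$ as a tree whose root is the empty word $\emptyset$, and in which the children of $v$ are the words $vs$ for $s = \pm 1$. Its space of ends $\partial V$ is the Cantor set of infinite words.

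\smallskip
\noindent
Let $\Gamma$ be the profinite group of automorphisms of this rooted tree. For $\gamma \in \Gamma$ define signs $\epsilon(\gamma, v)$ by
\[ \gamma(vs) = \gamma(v)\, s', \qquad s' = \epsilon(\gamma,v) \cdot s. \]
Every function $V \rightarrow \{\pm 1\}$ equals $\epsilon(\gamma, -)$ for exactly one $\gamma$.
\end{defn}

\begin{defn} \label{ring} (The rings $F$ and $R$)

\noindent
Put $d_v = |v| + 2$. Let $F = \Z[t, y_v \mid v \in V]$ be the graded polynomial ring with $t$ of degree $2$ and $y_v$ of degree $2d_v$. Define elements $r_w \in F$ of degree $4d_w$ by
\[ r_\emptyset = y_\emptyset^2 - t^4, \qquad r_{vs} = y_{vs}^2 - t^{2d_v+2} - 15\, s\, t^{d_v+2} y_v. \]
Let $R = F/(r_w \mid w \in V)$, and write $R_k = R \otimes k$ for a field $k$.
\end{defn}

\noindent
Order the vertices by length. Each $r_w$ is monic quadratic in $y_w$ and otherwise involves only earlier variables. So the $r_w$ form a regular sequence in $F \otimes k$, and $R_k$ is a free $k[t]$-module on the square-free monomials in the $y_v$.

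\medskip
\noindent
The group $k^\times \times \Gamma$ acts on $F \otimes k$ by
\begin{equation} \label{action}
(\lambda, \gamma)\, t = \lambda t, \qquad (\lambda,\gamma)\, y_v = \lambda^{d_v} \epsilon(\gamma,v)\, y_{\gamma v}.
\end{equation}
For a vertex $w = vs$ other than the root, put
\[ \xi_w = s\, y_v - t^{d_v}. \]
It is immediate from the definitions that
\begin{equation} \label{equivariance}
(\lambda,\gamma)\, r_w = \lambda^{2d_w}\, r_{\gamma w}, \qquad (\lambda,\gamma)\, \xi_w = \lambda^{d_w - 1}\, \xi_{\gamma w}.
\end{equation}
In particular the action descends to $R_k$, where it is faithful.

\begin{lemma} \label{aut}
Let $k$ be a field of characteristic zero. The group of graded $k$-algebra automorphisms of $R_k$ is $k^\times \times \Gamma$. Furthermore, any graded automorphism of the truncation $R_k/R_k^{> 4(n+2)}$ agrees with an element of $k^\times \times \Gamma$ on $t$ and on all $y_v$ with $|v| \leq n$.
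\end{lemma}

\begin{proof}
Let $\varphi$ be an automorphism. The degree two part is $kt$, so after composing with an element of $k^\times$ we may assume that $\varphi(t) = t$.

\smallskip
\noindent
Fix $j \geq 0$, and let $R'$ be the subalgebra generated by the elements of degree less than $2(j+2)$. It is preserved by $\varphi$, it is generated by $t$ and the $y_v$ with $|v| < j$, and it contains $y_v^2$ for $|v| = j$. An element of degree $2(j+2)$ has the form $u = a + \sum_{|v|=j} c_v y_v$ with $a \in R'$ and $c_v \in k$. Modulo $R'$ we have
\[ u^2 \equiv 2 \sum_v c_v\, a\, y_v + 2 \sum_{\{v,v'\},\, v \neq v'} c_v c_{v'}\, y_v y_{v'}. \]
The elements $1$, $y_v$ and $y_vy_{v'}$ occurring here are linearly independent over $R'$. So if $u \notin R'$ and $u^2 \in R'$, then $a = 0$ and exactly one $c_v$ is nonzero. We apply this to $u = \varphi(y_v)$. The conclusion is that there are a length-preserving bijection $\gamma$ of $V$ and scalars $c_v \in k^\times$ with $\varphi(y_v) = c_v y_{\gamma v}$.

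\smallskip
\noindent
The relation $r_\emptyset$ gives $c_\emptyset^2 = 1$. Now let $w = vs$, and write $\gamma w = v's'$ and $d = d_v$. Applying $\varphi$ to the relation $r_w$ gives
\[ c_w^2\, (t^{2d+2} + 15\, s'\, t^{d+2} y_{v'}) = t^{2d+2} + 15\, s\, c_v\, t^{d+2} y_{\gamma v}. \]
Comparing coefficients, we find $c_w^2 = 1$, $v' = \gamma v$ and $s' = c_v s$. Thus $\gamma \in \Gamma$ and $c_v = \epsilon(\gamma,v)$, which says that $\varphi = (1,\gamma)$.

\smallskip
\noindent
For words of length at most $n$ this argument uses only degrees up to $4(n+2)$. This gives the second assertion.
\end{proof}

\noindent
The next lemma says that $R_\Q$ has no twisted form that is trivial at every prime.

\begin{lemma} \label{Hasse}
Let $A$ be a graded $\Q$-algebra such that $A \otimes \Q_p \cong R_{\Q_p}$ for every prime $p$. Then $A \cong R_\Q$.
\end{lemma}

\begin{proof}
Choose a nonzero $t_A \in A^2$ and a homogeneous basis of $A$. For a field $k$ of characteristic zero, let $I(k)$ be the set of graded isomorphisms $R_k \rightarrow A \otimes k$ sending $t$ to $t_A$. By lemma \ref{aut}, $\Gamma$ acts simply transitively on $I(k)$ whenever this set is nonempty. The set $I(\Q_p)$ is nonempty, since any isomorphism can be rescaled. It follows that
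\begin{equation} \label{descent}
I(\overline{\Q}_p) = I(\Q_p) \quad \mbox{for every } p.
\end{equation}

\noindent
Fix one prime $\ell$ and an element $\varphi \in I(\overline{\Q}_\ell)$. For each $v$, the set $\{ \varphi'(y_v) \mid \varphi' \in I(\overline{\Q}_\ell) \}$ is finite by \eqref{action}. It is also stable under all field automorphisms of $\overline{\Q}_\ell$. Hence the coordinates of $\varphi(y_v)$ are algebraic over $\Q$, and $\varphi$ comes from an element of $I(\overline{\Q})$.

\smallskip
\noindent
Let $\alpha \in \overline{\Q}$ be one of these coordinates. By \eqref{descent}, every embedding $\overline{\Q} \rightarrow \overline{\Q}_p$ takes $\alpha$ into $\Q_p$. So every prime splits completely in $\Q(\alpha)$. By Minkowski's theorem, the only number field unramified at every prime is $\Q$. Thus $\alpha \in \Q$, and $\varphi \in I(\Q)$.
\end{proof}

\noindent
We end this section with the subgroups of $\Gamma$ that will be attached to the two primes.

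\begin{defn} \label{marking} (Markings)

\noindent
A marking is a subset $T \subseteq V - \{\emptyset\}$ containing at most one child of each vertex. The group $\Gamma$ acts on the set of markings, and $\Gamma_T$ denotes the stabilizer of $T$. The ray of an end $\omega \in \partial V$ is the marking consisting of the nonempty initial segments of $\omega$.
\end{defn}

\begin{lemma} \label{fold}
Let $C$ be a nonempty compact, metrizable, totally disconnected space. There is a marking $T$ such that the orbit space $\Gamma_T \backslash \partial V$ is homeomorphic to $C$.
\end{lemma}

\begin{proof}
Embed $C$ as a closed subset of the Cantor set $\partial V$, and let $U \subseteq V$ be the set of initial segments of its elements. Each vertex of $U$ has one or two children in $U$. Define $\pi : V \rightarrow U$ inductively, starting from $\pi(\emptyset) = \emptyset$. If $\pi(v)$ has two children in $U$, call $v$ {\em branching} and put $\pi(vs) = \pi(v)s$. Otherwise send both children of $v$ to the only child of $\pi(v)$ in $U$. Since $C$ is closed, $\pi$ induces a continuous retraction $\pi : \partial V \rightarrow C$. Let $T$ consist of the words $vs$ with $v$ branching and $s = +1$.

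\smallskip
\noindent
Suppose that $\gamma \in \Gamma_T$. We show by induction that $\pi \gamma = \pi$. Assume $\pi(\gamma v) = \pi(v)$. If $v$ is not branching, all children of $v$ and of $\gamma v$ have the same image under $\pi$. If $v$ is branching, then $\epsilon(\gamma,v) = 1$ because $\gamma$ preserves $T$. In both cases $\pi(\gamma(vs)) = \pi(vs)$. Thus each orbit of $\Gamma_T$ lies in a fiber of $\pi$.

\smallskip
\noindent
Conversely, let $\omega = s_1s_2\cdots$ and $\omega' = s_1's_2'\cdots$ satisfy $\pi(\omega) = \pi(\omega')$. Define $\gamma$ by $\epsilon(\gamma, s_1 \cdots s_n) = s_{n+1} \cdot s'_{n+1}$ for $n \geq 0$, with all other signs equal to $1$. Then $\gamma \omega = \omega'$. If $s_1 \cdots s_n$ is branching then $s_{n+1} = s'_{n+1}$, so $\epsilon(\gamma,v) = 1$ for every branching $v$. The induction above again gives $\pi\gamma = \pi$. Therefore $\gamma$ permutes the branching vertices and preserves $T$.

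\smallskip
\noindent
We have shown that the orbits are the fibers of $\pi$. A continuous surjection of compact Hausdorff spaces is a quotient map, and the lemma follows.
\end{proof}

\section{From marked trees to spaces of finite type.} \label{spaces}

\medskip
\noindent
From now on $S = (S_3,S_5)$ denotes a pair of markings. We set $S_p = \emptyset$ for all other primes $p$.

\begin{defn} \label{lattice} (The ring $F(S)$)

\noindent
Let $F(S) \subseteq F \otimes \Q$ be the subring generated by $F$ and the elements $\xi_w/p$ for $p \in \{3,5\}$ and $w \in S_p$.
\end{defn}

\noindent
This is again a polynomial ring. To see this, let $n_v \in \{1,3,5,15\}$ be the product of the primes $p$ such that $S_p$ contains a child of $v$. Let $a_v$ be the least non-negative integer with $a_v \equiv s \pmod p$ whenever $vs \in S_p$. Then
\begin{equation} \label{gens}
F(S) = \Z[t, z_v \mid v \in V], \qquad z_v = (y_v - a_v t^{d_v})/n_v .
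\end{equation}
Note that $F(S) \otimes \Z_{(p)}$ depends only on $S_p$.

\begin{Const} \label{space}
Consider the products of Eilenberg--MacLane spaces
\[ B(S) = K(\Z,2) \times \prod_{v \in V} K(\Z, 2d_v), \qquad K = \prod_{w \in V} K(\Z,4d_w). \]
Name the fundamental classes of $B(S)$ by $t$ and $z_v$. By \eqref{gens}, every element of $F(S)$ defines an integral cohomology class of $B(S)$. In particular, the elements $r_w$ define a map $r : B(S) \rightarrow K$. We define $X(S)$ by the fiber sequence
\begin{equation} \label{fiber}
X(S) \lra B(S) \stackrel{r}{\lra} K .
\end{equation}
\end{Const}

\noindent
Only finitely many factors occur in each degree, and $K$ is $7$-connected. So $X(S)$ is simply connected of finite type, and $H^2(X(S);\Z) = \Z t$.

\smallskip
\noindent
By theorem \ref{square}, $X(S)_\Lambda$ is the fiber of $B(S)_\Lambda \rightarrow K_\Lambda$, and the last two spaces are the corresponding products of spaces $K(\Lambda,n)$. For $\Lambda \neq \A$, homotopy classes of maps $Z \rightarrow B(S)_\Lambda$ are the same as graded $\Lambda$-algebra maps $F(S) \otimes \Lambda \rightarrow H^*(Z;\Lambda)$. Such a map lifts to $X(S)_\Lambda$ exactly when it annihilates every $r_w$.

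\begin{lemma} \label{cohomology}
The map $F \otimes \Q = F(S) \otimes \Q \rightarrow H^*(X(S);\Q)$ induces an isomorphism $R_\Q \cong H^*(X(S);\Q)$.
\end{lemma}

\begin{proof}
The map $X(S) \rightarrow B(S)$ is a principal fibration with fiber $\prod_w K(\Z,4d_w-1)$, whose fundamental classes transgress to the $r_w$. So $X(S)$ has the Sullivan model obtained from $F \otimes \Q$ by adjoining exterior generators $e_w$ with $de_w = r_w$ (see \cite{FHT}, Section 15). This is the Koszul complex of a regular sequence, and its cohomology is $R_\Q$.
\end{proof}

\noindent
We use this lemma to identify the rational cohomology of all the spaces $X(S)$ with the single ring $R_\Q$. The next two lemmas decide which of its symmetries are realized.

\begin{lemma} \label{realize}
Let $\Lambda$ be $\Z$, $\Z_{(p)}$ or $\Z_p$, and let $(\lambda,\gamma) \in \Lambda^\times \times \Gamma$. Suppose that $\gamma S_\ell = S'_\ell$ for each prime $\ell$ that is not invertible in $\Lambda$. Then there is an equivalence $X(S')_\Lambda \rightarrow X(S)_\Lambda$ inducing $(\lambda,\gamma)$ on $R \otimes \Lambda \otimes \Q$.
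\end{lemma}

\begin{proof}
By \eqref{action} and \eqref{equivariance}, $(\lambda,\gamma)$ maps $F(S) \otimes \Lambda$ isomorphically onto $F(S') \otimes \Lambda$. It is therefore induced by an equivalence $b : B(S')_\Lambda \rightarrow B(S)_\Lambda$. Let $c$ be the self-equivalence of $K_\Lambda$ that pulls back the fundamental class indexed by $w$ to $\lambda^{2d_w}$ times the one indexed by $\gamma w$. By \eqref{equivariance}, the square
\[
\xymatrix{
B(S')_\Lambda \ar[r]^-{r} \ar[d]_{b} & K_\Lambda \ar[d]^{c} \\
B(S)_\Lambda \ar[r]^-{r} & K_\Lambda }
\]
commutes up to homotopy. A choice of homotopy gives an equivalence of the fibers covering $b$. It has the stated effect on cohomology, since the generators are pulled back from $B(S)_\Lambda$.
\end{proof}

\begin{lemma} \label{detect}
Let $p \in \{3,5\}$, and let $L_p(S) \subseteq R_{\Q_p}$ be the image of $H^*(X(S);\Z_p)$. Then $\xi_w \in pL_p(S)$ if and only if $w \in S_p$.
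\end{lemma}

\begin{proof}
If $w \in S_p$, then $\xi_w/p$ belongs to $F(S)$ and hence defines an element of $L_p(S)$.

\smallskip
\noindent
Suppose that $w = v_0s_0 \notin S_p$. We can choose signs $\sigma_v$ for all $v \in V$ such that $\sigma_v = s$ whenever $vs \in S_p$, and such that $\sigma_{v_0} = -s_0$. Since $p$ is odd, each element of $1 + p\Z_p$ has a square root congruent to either prescribed sign modulo $p$. Since $p$ divides $15$, we may therefore choose inductively $c_v \in \Z_p$ with
\[ c_\emptyset = \sigma_\emptyset, \qquad c_{vs}^2 = 1 + 15\, s\, c_v, \qquad c_v \equiv \sigma_v \pmod p. \]
The substitution $y_v \mapsto c_v t^{d_v}$ annihilates all the relations. It also takes $\xi_u$ into $p\Z_p[t]$ for every $u \in S_p$, so it defines a map
\[ F(S) \otimes \Z_p \lra \Z_p[t] = H^*(\CP^\infty;\Z_p). \]
This is induced by a map $\CP^\infty \rightarrow B(S)_{\Z_p}$ that lifts to $X(S)_{\Z_p}$. As $\Z_p[t]$ is torsion free, the lift induces a homomorphism $L_p(S) \rightarrow \Z_p[t]$. It sends $\xi_w$ to $(s_0c_{v_0} - 1)\, t^{d_{v_0}}$. The coefficient is congruent to $-2$ modulo $p$, so $\xi_w \notin pL_p(S)$.
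\end{proof}

\begin{thm} \label{local}
Let $S$ and $S'$ be pairs of markings, and let $p$ be any prime. The automorphisms of $R_{\Q_p}$ induced by equivalences $X(S')_{\Z_p} \rightarrow X(S)_{\Z_p}$ are exactly the pairs $(\lambda,\gamma)$ with $\lambda \in \Z_p^\times$ and $\gamma S_p = S'_p$.
\end{thm}

\begin{proof}
These pairs are realized by lemma \ref{realize}. Conversely, an equivalence induces some pair $(\lambda,\gamma)$ by lemma \ref{aut}. The scalar $\lambda$ is a unit because $t$ generates $H^2(-;\Z_p)$ for both spaces. If $p \notin \{3,5\}$ there is nothing more to prove. Otherwise $(\lambda,\gamma)$ maps $L_p(S)$ onto $L_p(S')$, and it maps $\xi_w$ to a unit multiple of $\xi_{\gamma w}$. Lemma \ref{detect} gives $\gamma S_p = S'_p$.
\end{proof}

\noindent
For an integral equivalence, the same $\gamma$ has to serve at both primes.

\begin{thm} \label{global}
For pairs of markings $S$ and $S'$, the following are equivalent:

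\smallskip
\noindent
{\em (1)} There is a $\gamma \in \Gamma$ with $\gamma S_3 = S'_3$ and $\gamma S_5 = S'_5$.

\noindent
{\em (2)} $X(S) \simeq X(S')$.

\noindent
{\em (3)} $P_nX(S) \simeq P_nX(S')$ for every $n$.

\smallskip
\noindent
Moreover, if $S_p$ and $S'_p$ contain the same words of length at most $n$ for $p = 3,5$, then $P_{2n}X(S) \simeq P_{2n}X(S')$.
\end{thm}

\begin{proof}
Lemma \ref{realize} with $\Lambda = \Z$ shows that (1) implies (2), and clearly (2) implies (3).

\smallskip
\noindent
Assume (3), and fix $n$. An equivalence of Postnikov sections in degree $4(n+2)$ induces compatible isomorphisms of the cohomology rings with coefficients in $\Z$, $\Z_p$ and $\Q$ through that degree. By lemma \ref{aut}, the rational isomorphism agrees with some $(\lambda,\gamma)$ on $t$ and on the $y_v$ with $|v| \leq n$. Integral cohomology in degree two shows that $\lambda = \pm 1$. By lemma \ref{detect}, $\gamma S_p$ and $S'_p$ contain the same words of length at most $n+1$, for both $p = 3$ and $p = 5$. The elements $\gamma$ with this property form a nonempty closed subset of $\Gamma$, and these subsets decrease with $n$. Since $\Gamma$ is compact they have a common point, which proves (1).

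\smallskip
\noindent
For the last assertion, repeat construction \ref{space} using only $t$ and the $z_v$ and $r_v$ with $|v| < n$. The resulting space depends only on the marked words of length at most $n$. Projection onto these factors gives a map to it from $X(S)$. All omitted factors are $(2n+3)$-connected, so this map is an isomorphism on $\pi_i$ for $i \leq 2n$.
\end{proof}

\section{The fracture square and the computation of the genus.} \label{fracture}

\medskip
\noindent
It remains to show that the genus of $X(S)$ contains only spaces of the form $X(S')$. The following lemma recognizes these spaces.

\begin{lemma} \label{glue}
Let $Y$ be simply connected of finite type, and let $\theta : R_\Q \rightarrow H^*(Y;\Q)$ be an isomorphism of graded algebras. Suppose that for every prime $p$ there is an equivalence $f_p : Y_{\Z_p} \rightarrow X(S)_{\Z_p}$ inducing $\theta \otimes \Q_p$. Then $Y \simeq X(S)$.
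\end{lemma}

\begin{proof}
Write $X = X(S)$ and $B = B(S)$. The classes $\theta(t)$ and $\theta(z_v)$ define a map $Y \rightarrow B_\Q$ that annihilates the $r_w$. So it lifts to a map $f_0 : Y \rightarrow X_\Q$. The maps $f_p$ define a map $\widehat{f} : Y \rightarrow \prod_p X_{\Z_p}$. We claim that $f_0$ and $\widehat{f}$ become homotopic in $X_\A$.

\smallskip
\noindent
First compose both maps with $X_\A \rightarrow B_\A$. A map $Y \rightarrow B_\A$ is a family of classes in $H^*(Y;\A)$. The map
\[ H^n(Y;\A) = \Hom(H_nY, \A) \lra \prod_p \Hom(H_nY,\Q_p) = \prod_p H^n(Y;\Q_p) \]
is injective, and by hypothesis the two families have the same image. So the two maps to $B_\A$ are homotopic. By the fiber sequence \eqref{fiber}, the two maps to $X_\A$ then differ by the action of an element of
\[ [Y, \Omega K_\A] = \prod_{w \in V} H^{4d_w-1}(Y;\A). \]
This group vanishes, because $\A$ is a rational vector space and $Y$ has no rational homology in odd degrees. The claim follows.

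\smallskip
\noindent
The pullback square of theorem \ref{square} now gives a map $f : Y \rightarrow X$ lifting $\widehat{f}$. It is an isomorphism on mod $p$ homology for every $p$. Both spaces have finitely generated homology groups, so $f$ is an isomorphism on integral homology. Both are simply connected, so $f$ is an equivalence.
\end{proof}

\begin{thm} \label{cosets}
Let $S = (S_3,S_5)$ be a pair of markings. Then $\G(X(S)) = \hG(X(S))$, and the assignment $\gamma \mapsto X(S_3,\gamma S_5)$ induces a homeomorphism
\[ \Gamma_{S_3} \backslash \Gamma / \Gamma_{S_5} \stackrel{\cong}{\lra} \G(X(S)). \]
\end{thm}

\begin{proof}
By lemma \ref{realize} with $\Lambda = \Z_{(p)}$, each space $X(S_3,\gamma S_5)$ belongs to $\G(X(S))$.

\smallskip
\noindent
Now let $Y \in \hG(X(S))$, and choose equivalences $f_p : Y_{\Z_p} \rightarrow X(S)_{\Z_p}$. They show that $H^*(Y;\Q) \otimes \Q_p \cong R_{\Q_p}$ for all $p$. By lemma \ref{Hasse} there is an isomorphism $\theta : R_\Q \rightarrow H^*(Y;\Q)$. The group $H^2(Y;\Z)$ is torsion free of rank one, so after rescaling we may assume that $\theta(t)$ generates it. By lemma \ref{aut},
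\[ f_p^* = (\theta \otimes \Q_p) \circ (\lambda_p,\gamma_p) \quad \mbox{for some } (\lambda_p,\gamma_p) \in \Q_p^\times \times \Gamma. \]
Both $\theta(t)$ and $f_p^*(t)$ generate $H^2(Y;\Z_p)$, so $\lambda_p \in \Z_p^\times$.

\smallskip
\noindent
Put $S' = (\gamma_3S_3,\gamma_5S_5)$. Then $\gamma_pS_p = S'_p$ for every prime $p$, since both sets are empty when $p \notin \{3,5\}$. Theorem \ref{local} provides equivalences $g_p : X(S')_{\Z_p} \rightarrow X(S)_{\Z_p}$ inducing $(\lambda_p,\gamma_p)$. The equivalence $g_p^{-1} \circ f_p$ induces $\theta \otimes \Q_p$. By lemma \ref{glue} and theorem \ref{global},
\[ Y \simeq X(S') \simeq X(S_3, \gamma_3^{-1}\gamma_5S_5). \]
This shows that the two genera agree and that our assignment is onto.

\smallskip
\noindent
By theorem \ref{global}, two elements $\gamma$ and $\gamma'$ give the same homotopy type exactly when $\delta\gamma S_5 = \gamma' S_5$ for some $\delta \in \Gamma_{S_3}$. This says that they lie in the same double coset. So we have a bijection from the compact space $\Gamma_{S_3} \backslash \Gamma / \Gamma_{S_5}$ to the genus. The last assertion of theorem \ref{global} shows that it is continuous. The equivalence of (2) and (3) in that theorem shows that the genus is Hausdorff. Hence the bijection is a homeomorphism.
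\end{proof}

\begin{example} \label{rays} (Two rays)

\noindent
Let $S_3$ and $S_5$ both be the ray of an end $\omega$. Then $\Gamma/\Gamma_{S_5} = \partial V$. Two ends lie in the same orbit of $\Gamma_{S_3}$ exactly when their longest common initial segments with $\omega$ have the same length $n \in \{0,1,2,\ldots,\infty\}$. So the genus of $X(S)$ consists of distinct homotopy types
\[ X_0,\; X_1,\; X_2,\; \ldots,\; X_\infty = X(S). \]
For finite $n$, the space $X_n$ is distinguished from all the others by a single Postnikov section. On the other hand, each Postnikov section of $X_\infty$ is shared by all but finitely many of the $X_n$.
\end{example}

\medskip
\noindent
We can now prove the theorem stated in the introduction.

\begin{thm} \label{main}
Let $C$ be any nonempty compact, metrizable, totally disconnected space. Then there is a simply connected space $X$ of finite type such that $\G(X) = \hG(X)$, and this set is homeomorphic to $C$ in the Postnikov topology. In particular, there is an $X$ for which $\G(X)$ and $\hG(X)$ are countably infinite.
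\end{thm}

\begin{proof}
Let $S_3$ be the marking given by lemma \ref{fold}, let $S_5$ be a ray, and put $X = X(S_3,S_5)$. The compact group $\Gamma$ acts transitively on $\partial V$, and $\Gamma_{S_5}$ is the stabilizer of a point. So $\Gamma/\Gamma_{S_5}$ is homeomorphic to $\partial V$. Theorem \ref{cosets} gives
\[ \G(X) = \hG(X) \cong \Gamma_{S_3} \backslash \partial V \cong C. \]
For the last statement, take $C$ to be a convergent sequence together with its limit, or use example \ref{rays}.
\end{proof}

\appendix

\section{A countably infinite set of clones}

\noindent
{\bf Relation to the work of McGibbon and M\o ller:}

\medskip
\noindent
Following McGibbon \cite{McG1}, a {\em clone} of $X$ is a member $Y$ of $\G(X)$ such that $P_nY \simeq P_nX$ for all $n$. By theorems \ref{global} and \ref{cosets}, the only clone of $X(S)$ is $X(S)$ itself. If one drops the requirement that $Y$ lie in $\G(X)$, then the number of such $Y$ is one or uncountable \cite{MM1}. We show here that this dichotomy fails for clones. The argument is independent of Sections \ref{algebra}--\ref{fracture}. It relies on the countability of $\Z_{(p)}$, and so does not apply to the completion genus.

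\begin{Const} \label{W}
Fix a prime $p$. Let $M = \Z_{(p)}^2$, and let $q(x_1,x_2) = x_1x_2$. We regard $q$ as a class in $H^4(K(M,2);\Z_{(p)})$, and define $W$ by the fiber sequence
\[ W \lra K(M,2) \stackrel{(q^n)}{\lra} \prod_{n \geq 1} K(\Z/p^{n^2},4n). \]
By a lattice we mean the subgroup $N \subseteq M$ generated by a $\Z_{(p)}$-basis of $M$. Let $W_N$ be the homotopy pullback of $W$ along $K(N,2) \rightarrow K(M,2)$.
\end{Const}

\noindent
The nonzero homotopy groups of $W_N$ are $\pi_2 = N$ and $\pi_{4n-1} = \Z/p^{n^2}$. So $W_N$ is simply connected of finite type.

\begin{thm} \label{clones}
The Mislin genus of $W_{\Z^2}$ is countably infinite, and all of its members are clones of $W_{\Z^2}$.
\end{thm}

\begin{proof}
The $p$-localization of $W_N$ is $W$, and its localization at any other prime $\ell$ is $K(\Z_{(\ell)}^2,2)$. So all the $W_N$ lie in one Mislin genus. Let $Y$ be any member of this genus. Then $\pi_2Y \cong \Z^2$, and the higher homotopy groups of $Y$ are finite $p$-groups. The map $Y \rightarrow Y_{(p)} \simeq W$ therefore identifies $\pi_2Y$ with a lattice $N$, and is an isomorphism on all higher homotopy groups. It follows that the induced map $Y \rightarrow W_N$ is an equivalence. There are only countably many lattices, so the genus is countable.

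\smallskip
\noindent
Next we show that it is infinite. An element $x \in N = \pi_2W_N$ extends from $S^2$ to $\CP^\infty$ exactly when the corresponding map $\CP^\infty \rightarrow K(N,2)$ lifts to $W_N$. This happens when $p^{n^2}$ divides $q(x)^n$ for every $n$, that is, when $q(x) = 0$. Hence the index in $N$ of the subgroup generated by the zeros of $q$ is a homotopy invariant of $W_N$. For a positive integer $m$ prime to $p$, consider the lattice
\[ N_m = \{ (x_1,x_2) \in \Z^2 \mid x_1 \equiv x_2 \bmod m \}. \]
The zeros of $q$ in $N_m$ generate $m\Z^2$, which has index $m$ in $N_m$. So the spaces $W_{N_m}$ are pairwise inequivalent.

\smallskip
\noindent
Finally, fix a lattice $N$ and an integer $n \geq 1$. Let $g \in \GL_2(\Z_{(p)})$ be a matrix whose columns are a basis of $N$. The reduction $\SL_2(\Z) \rightarrow \SL_2(\Z/p^{n^2})$ is onto. So after changing the basis of $N$ we may assume that $g \equiv \diag(\det g, 1)$ modulo $p^{n^2}$. In this basis, the restriction of $q$ to $N$ is congruent to $\det(g)\, x_1x_2$ modulo $p^{n^2}$. Now $P_{4n}W_N$ is the fiber of the map
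\[ (q, q^2, \ldots, q^n) : K(N,2) \lra \prod_{j=1}^n K(\Z/p^{j^2},4j). \]
Under our identification of $N$ with $\Z^2$, this differs from the corresponding map for the standard lattice only by the automorphisms $\det(g)^j$ of the factors. Hence $P_{4n}W_N \simeq P_{4n}W_{\Z^2}$ for all $n$.
\end{proof}

\end{document}
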